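\documentclass[a4paper,12pt]{amsart}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}
\newtheorem{definition}{Definition}
\newtheorem{assumption}{Assumption}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\TV}{d_{\mathrm{TV}}}

\title[Natural effects of sustained treatments]{Identification of natural effects of sustained treatments without cross-world independence}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Natural direct and indirect effects are usually identified by assuming that counterfactuals from incompatible treatment arms are independent. Separable effects avoid this cross-world assumption by postulating that the treatment can be split into components. We show that, for sustained treatments with short carryover, much weaker conditions suffice. We study general event histories under single-world independence, where each dose acts directly during $m$ of the $K$ follow-up intervals. As $m/K\to0$, the g-formula for separable effects identifies the entire nested counterfactual distribution, provided that counterfactual events do not coincide in time. This proviso can be replaced by monotonicity of the treatment's action on just one of the two pathways. The error is then of order $m/K$, which is optimal. A related result covers gradually changing mediators, such as blood pressure. For competing events without carryover, we also derive sharp bounds that need neither condition.
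\end{abstract}

\maketitle

\textit{Keywords:} natural effects, separable effects, sustained treatments, cross-world independence, competing events.

\section{Introduction}

Many drugs are taken daily for years, and investigators want to know through which mechanisms they act. In the Systolic Blood Pressure Intervention Trial (SPRINT) \cite{sprint}, intensive blood pressure therapy raised the incidence of acute kidney injury (AKI). Part of this increase may be a direct action on the kidney. The rest may be due to lower blood pressure, or to the prevention of deaths that would have precluded AKI. Gonz\'alez-P\'erez, Wanis, Sarvet and Stensrud \cite{GWSS} derived a g-formula, and estimators, for separating such pathways when treatment is sustained.

There are two established ways to read such a formula as an effect along causal pathways. The first uses natural, or path-specific, effects \cite{RG,Pearl,ASP,Shp}. These are identified in the non-parametric structural equation model with independent errors (NPSEM-IE). That model makes counterfactuals under different treatments independent, which no experiment can enforce \cite{RR,AD}. Recent analyses of natural effects with competing events also rely on cross-world assumptions \cite{Valt,Deng}. The second way uses separable effects \cite{RR,RRS,Did,SYDRH}, and is the one taken in \cite{GWSS}. It needs only the single-world independences of a finest fully randomized causally interpretable structured tree graph (FFRCISTG) \cite{R86,SWIG}. In exchange, one must posit treatment components that can be given separately.

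For a point treatment, the FFRCISTG alone only bounds natural effects \cite{RR,Miles}. Point identification has been recovered by restricting treatment--mediator interaction \cite{RG,PSV}, by using a baseline susceptibility marker \cite{NB}, or by a crossover trial in which a person's potential outcomes are the same in both periods \cite{RG,ITY}. A sustained treatment would seem to be harder still, since there are cross-world pairs of counterfactuals at every pair of times.

We show that it can be easier. Suppose that each dose acts directly for only a few days. Then the response of one variable to treatment in March, and that of another variable to control in June, occur in a single world: the one in which treatment is stopped in April. Thus most of the apparently cross-world independences are single-world independences. Only nearly simultaneous responses remain unrestricted, and we quantify how much they can matter. To our knowledge, this route to identification is new. It allows arbitrary interaction, and it requires no decomposition of the treatment, no stability of potential outcomes over time, and no data from people who switch treatment.

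Sections \ref{sec:data} and \ref{sec:natural} introduce the model and the estimands. Section \ref{sec:id} gives the identification results. In Section \ref{sec:sharp} we derive sharp bounds and show that our conditions cannot simply be dropped. Proofs are in Appendix \ref{sec:proofs}.

\section{Observed data structure and notation}\label{sec:data}

Follow-up consists of intervals $k=1,\ldots,K$, and a dose $A_k\in\{0,1\}$ is taken at the start of each. Let $X_0$ be the baseline covariates. List all later variables, other than treatment and censoring, in temporal order as $X_1,\ldots,X_N$. We call the index $v\geq1$ a \emph{node} and write $t(v)$ for its interval. All state spaces are countable.

Each node has a null value $0$, and any other value is an \emph{event}. The event of interest $Y_k$ and the competing event $D_k$ equal $1$ only in the interval in which they occur. A time-varying covariate is coded as $0$ when it does not change, and by a non-zero label of its new level when it does. This covers competing events, recurrent events and multistate processes, with arbitrary dependence on the past.

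Let $X_v(h,a)$ be the value of node $v$ when the earlier variables $X_{<v}$ are set to $h$, the doses are set to $a\in\{0,1\}^K$, and censoring is prevented. We call $X_v(\cdot,\cdot)$ its \emph{response function}. For $z\in\{0,1\}$, we write $X_v(h,z)$ when every dose equals $z$. The observed variables arise by recursive substitution. Our only independence assumption is the FFRCISTG model.

\begin{assumption}[Single-world independence]\label{ass:sw}
For each fixed $x=(x_0,\ldots,x_N)$ and each fixed $a$, the variables $X_0$ and $X_v(x_{<v},a)$, $v=1,\ldots,N$, together with the corresponding counterfactuals of the treatment and censoring indicators, are mutually independent.
\end{assumption}

The NPSEM-IE instead makes the entire response functions independent. Under either model,
\begin{equation}\label{eq:kernel}
\begin{split}
p_v(x_v\mid h,z)&:=\PP\{X_v(h,z)=x_v\}\\
&=\PP(X_v=x_v\mid X_{<v}=h,\ A_1=\cdots=A_{t(v)}=z,\ \text{uncensored}).
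\end{split}
\end{equation}
We assume positivity of the conditioning event wherever this kernel is needed in the g-formula \eqref{eq:g} below.

\section{Natural effects and carryover}\label{sec:natural}

Partition the nodes into two \emph{sides}, $V_Y$ and $V_D$. In \cite{GWSS}, $V_Y$ contains the event of interest and the covariates $L_Y$, and $V_D$ contains the competing event and the covariates $L_D$. Here the partition only specifies which paths are of interest. Fix $z_Y\neq z_D$, and let $z_v=z_Y$ on $V_Y$ and $z_v=z_D$ on $V_D$.

\begin{definition}[Nested trajectory]
Put $\xi_v(h)=X_v(h,z_v)$. The nested trajectory $X^*$ is given by $X_0^*=X_0$ and $X_v^*=\xi_v(X^*_{<v})$. Its law is denoted by $P^*$.
\end{definition}

This is the path-specific counterfactual of \cite{ASP,Shp}. Let $\psi(z_Y,z_D)$ be the risk of the event of interest under $P^*$, and $\psi(z,z)$ the risk under sustained treatment $z$. Then $\psi(1,1)-\psi(0,1)$ is a natural direct effect and $\psi(0,1)-\psi(0,0)$ is a natural indirect effect. Using $\psi(1,0)$ gives the other decomposition of the total effect.

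Under the NPSEM-IE, $P^*$ equals
\begin{equation}\label{eq:g}
Q(x)=\PP(X_0=x_0)\prod_{v=1}^N p_v(x_v\mid x_{<v},z_v).
\end{equation}
The risk under $Q$, denoted by $\nu$, is the g-formula of \cite[Thm.~1]{GWSS}. We will compare $P^*$ with $Q$ in total variation distance, under the following restriction. It is familiar from switchback experiments \cite{BSZ}.

\begin{assumption}[Carryover of length $m$]\label{ass:carry}
$X_v(h,a)$ depends on $a$ only through the doses $a_j$ with $t(v)-m<j\leq t(v)$.
\end{assumption}

Only the \emph{direct} action of a dose is limited. Its effects through other nodes may last for the whole follow-up. The case $m=K$ is unrestricted and includes point treatments.

Assumption \ref{ass:carry} is a statement about missing arrows in the treatment-centered encoding of \cite{GWSS}. In their strategy-centered encoding, each dose is expressed through the initial treatment $Z$ and an adherence indicator. Then $Z$ is a parent of every directly affected node, so the independences used below are not visible in the graph.

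Finally, let $\lambda_v$ be an upper bound for $\PP\{X_v(h,z)\neq0\}$ over all $h$ and $z$. Let $\Lambda_Y$ and $\Lambda_D$ be the sums of the $\lambda_v$ over the two sides, and $\Lambda=\Lambda_Y+\Lambda_D$. Two nodes $v,w$ \emph{conflict} if they lie on opposite sides and $|t(v)-t(w)|<m$. Define
\[
\Delta=\sum_{\substack{v\in V_Y,\ w\in V_D\\ |t(v)-t(w)|<m}}\lambda_v\lambda_w .
\]
We say that \emph{rates are bounded by $\kappa$} if $\sum_{v:t(v)=k}\lambda_v\leq\kappa/K$ for every $k$, as when a process with bounded intensities is discretized. In that case $\Lambda\leq\kappa$ and $\Delta\leq2\kappa^2m/K$.

\section{Identification of natural effects}\label{sec:id}

\subsection{Absence of coincidences}

Our first result shows that a single probability controls the bias from all forms of cross-world dependence.

\begin{definition}[Coincidence]\label{def:coin}
A coincidence occurs if there are nodes $v<w$ with $t(w)-t(v)<m$ and $X_v^*\neq0$, such that
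\[
X_w^*\neq0\qquad\text{or}\qquad \xi_w(X^*_{<v},0,\ldots,0)\neq0 .
\]
We denote the probability of a coincidence by $\tau$.
\end{definition}

In words, an event of the nested trajectory is followed by another within the carryover window, or would have been had it been prevented.

\begin{theorem}\label{thm:main}
Under Assumptions \ref{ass:sw} and \ref{ass:carry},
\[
\TV(P^*,Q)\leq\omega(\tau)+2\Delta e^{2\Lambda},\qquad
\omega(\tau)=\sum_{n=0}^\infty\min\Big\{5^n\tau,\ \frac{(3\Lambda)^n}{n!}\Big\}.
\]
For every $\gamma\in(0,1)$ we have $\omega(\tau)\leq C\tau^\gamma$, where $C$ depends only on $\gamma$ and $\Lambda$.
\end{theorem}

See Appendix \ref{app:main} for a proof. There is a classical analogue: Poisson processes with respect to a common filtration are independent if they have no common jumps \cite{Bre}. That result does not apply here, because Assumption \ref{ass:sw} provides no common filtration. A pair of simultaneous cross-world responses may predict the future, although neither response does so alone. The quantities $\Delta$ and $\tau$ resemble the terms $b_1$ and $b_2$ in the Poisson approximation of \cite{AGG}. The joint independence outside neighbourhoods that makes their remaining term vanish is likewise unavailable. Our proof uses inclusion--exclusion instead.

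\subsection{Monotonicity}

Small $\tau$ can be replaced by a qualitative condition on one side only.

\begin{assumption}[Monotonicity on $V_Y$]\label{ass:mono}
For every $v\in V_Y$ and every $h$, almost surely, either $X_v(h,z_Y)=0$ or $X_v(h,z_Y)=X_v(h,z_D)$.
\end{assumption}

For a binary node this says $X_v(h,z_Y)\leq X_v(h,z_D)$. Consider the target in the SPRINT analysis of \cite{GWSS}, where $(z_Y,z_D)=(0,1)$ and $V_Y$ contains only AKI. The assumption states that, at a fixed history, anyone who has AKI on standard therapy would also have it on intensive therapy. It places no restriction on death or blood pressure.

\begin{theorem}\label{thm:mono}
Under Assumptions \ref{ass:sw}--\ref{ass:mono},
\[
\TV(P^*,Q)\leq2\Delta e^{2\Lambda_Y}.
\]
The same statement holds with the roles of the two sides exchanged.
\end{theorem}

See Appendix \ref{app:mono} for a proof. When $V_Y$ contains only the event of interest, a direct action that is monotone in \emph{either} direction makes the theorem apply to one of the two natural decompositions. Monotonicity was used in \cite{TV} for a different purpose, to handle a treatment-induced confounder within the NPSEM-IE.

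The bound can be small at realistic horizons. As a hypothetical example, take $K=900$ days, $m=3$, and constant bounds $\lambda_v$ on each side, with $\Lambda_Y=0.1$ and $\Lambda_D=2$. Then $\Delta\leq1/900$ and $|\psi-\nu|<0.003$.

\begin{corollary}\label{cor:id}
Consider a sequence of models satisfying Assumptions \ref{ass:sw} and \ref{ass:carry}, with rates bounded by a fixed $\kappa$ and $m/K\to0$. If $\tau\to0$, or if monotonicity holds on one side, then $\TV(P^*,Q)\to0$.
\end{corollary}

The corollary is immediate from the two theorems. A union bound gives $\tau\leq2\kappa^2m/K$ under the NPSEM-IE, so the condition $\tau\to0$ is a weakening of that model. Conversely, $\TV(P^*,Q)\to0$ forces the probability of the first alternative in Definition \ref{def:coin} to vanish.

The theorems do not require every node to be measured. Making all response functions independent, while keeping their marginal laws, produces an NPSEM-IE on the same graph. It has the same observed law, and its nested law is $Q$. Hence any formula that identifies a margin of $P^*$ under the NPSEM-IE with hidden variables, such as those of \cite{Shp}, remains valid up to the same error. In particular, long carryover is allowed if it is transmitted by unmeasured nodes that satisfy our assumptions.

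\subsection{Gradually changing mediators}

A biomarker may change slightly in every interval, so that its changes are not rare events. For this case, let interval $k$ contain the nodes $D_k,Y_k,M_k$, in that order, with only $Y_k$ in $V_Y$. Follow-up ends at the first $D$ or $Y$ event. The mediator level $M_k$ lies in a countable subset of $\mathbb{R}$ that is closed under adding $\pm\delta$, and $M_0$ is part of $X_0$.

Suppose that, on event-free histories, the responses in interval $k$ depend on $h$ only through $x_0$ and the previous mediator level $u$. Suppressing $x_0$, write $d_k(u)$, $y_k(u)$ and $\mu_k(u)$ for the three responses $\xi_v(h)$. The bounds $\lambda_{D,k}$ and $\lambda_{Y,k}$, and the sums $\Lambda$ and $\Delta$, now refer only to the $D$ and $Y$ nodes.

\begin{theorem}\label{thm:cont}
In this setting, let Assumptions \ref{ass:sw} and \ref{ass:carry} hold. Suppose that, for every $x_0$ and $k$,
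\begin{enumerate}
\item[(i)] $|\mu_k(u)-u|\leq\delta$ almost surely;
\item[(ii)] almost surely, $\mu_k$ and $y_k$ are nondecreasing and $d_k$ is nonincreasing;
\item[(iii)] $\EE\mu_k(u)$, $\EE y_k(u)$ and $\EE d_k(u)$ are Lipschitz in $u$, with constants $1+c/K$, $c\lambda_{Y,k}$ and $c\lambda_{D,k}$;
\item[(iv)] either there is no competing event, or Assumption \ref{ass:mono} holds.
\end{enumerate}
Then
\[
|\psi(z_Y,z_D)-\nu|\leq e^{\Lambda_Y}\big\{\Delta+4ce^c\Lambda_Y(1+\Lambda)\,m\delta\big\}.
\]
\end{theorem}

See Appendix \ref{app:cont} for a proof. For a diffusive mediator, $\delta$ is of order $K^{-1/2}$, and with bounded rates the error is $O(m/\sqrt K)$. Conditions (i) and (iii) concern only the kernels \eqref{eq:kernel}. Without a competing event, none of (i)--(iv) compares a person's responses under the two treatments. In the SPRINT example one would take $M$ to be minus blood pressure. Condition (ii) then says that pressure trajectories keep their order, and that lower pressure promotes AKI and protects against death.

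\section{Sharp bounds and necessity of the conditions}\label{sec:sharp}

What can be learned if nothing is assumed about coincidences? Suppose the only nodes are $D_k$ followed by $Y_k$, and follow-up ends at the first event. Let $\alpha_k$ be the hazard \eqref{eq:kernel} of $D_k$ under $z_D$, and $\beta_k$ that of $Y_k$ under $z_Y$. We work within a level of $X_0$; the bounds can then be averaged. For a sequence $g$, put
\[
R(g)=\sum_{k=1}^K g_k\prod_{j<k}(1-\alpha_j-g_j).
\]
The g-formula $\nu$ corresponds to $g_k=\beta_k(1-\alpha_k)$.

\begin{theorem}\label{thm:bounds}
Under Assumptions \ref{ass:sw} and \ref{ass:carry} with $m=1$, the set of values of $\psi(z_Y,z_D)$ compatible with the observed law is exactly $[R(g^-),R(g^+)]$, where
\[
g_k^-=\max(\beta_k-\alpha_k,0),\qquad g_k^+=\min(\beta_k,1-\alpha_k).
\]
Moreover, $\nu\leq R(g^+)\leq\nu+\sum_k\alpha_k\beta_k$.
\end{theorem}

See Appendix \ref{app:bounds} for a proof. Thus, with bounded rates and $K\to\infty$, the separable-effects g-formula is the sharp \emph{upper} bound on the nested risk. The bound is one-sided because a tie counts as a competing event. If $\alpha_k=\beta_k=1/K$, the interval tends to $[0,(1-e^{-2})/2]$. Short carryover alone therefore does not give identification.

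The next result shows that short carryover cannot be dropped either. It also shows that the error terms in Theorems \ref{thm:main} and \ref{thm:mono} have the right form.

\begin{proposition}\label{prop:lower}
\leavevmode
\begin{enumerate}
\item[(a)] Whenever $m$ divides $K$, there are two competing-event models that satisfy Assumptions \ref{ass:sw}--\ref{ass:mono}, have rates bounded by $3/8$ and have the same observed law, but whose nested risks differ by at least $m/(400K)$.
\item[(b)] For every $n\geq1$ and all sufficiently large $K$, there is a model satisfying Assumptions \ref{ass:sw} and \ref{ass:carry} with $m=1$, rates bounded by $2$, $\tau=n^{-n}/16$ and $\TV(P^*,Q)\geq3^n\tau/2$.
\end{enumerate}
\end{proposition}

See Appendix \ref{app:lower} for a proof. By (a), the worst-case width of the identified set under monotonicity has exact order $m/K$. Taking $m=K$ shows that monotonicity does not identify natural effects of a point treatment. By (b), $\omega(\tau)$ cannot be replaced by a constant multiple of $\tau$.

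\section{Discussion}

For sustained treatments with short carryover, the g-formula of \cite{GWSS} identifies natural effects without cross-world independence and without a decomposition of the treatment. It is enough to rule out coincidences, or to assume monotonicity on one side. No new estimator is needed: a confidence interval for $\nu$, widened by the relevant bound, is a confidence interval for $\psi$.

These results have limits. Natural effects still refer to interventions on mediators and competing events, which separable effects avoid. Limited carryover, monotonicity and the absence of coincidences are individual-level conditions, and must be argued from subject matter knowledge. Identification is exact only in the limit. The kernels \eqref{eq:kernel} must be available at the resolution of the intervals, so our references to the SPRINT are illustrations and not a reanalysis. Finally, we have not treated recanting witnesses, which obstruct identification even under the NPSEM-IE \cite{ASP,LB}.

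\appendix
\section{Proofs}\label{sec:proofs}

\subsection{Preliminaries}

By Assumption \ref{ass:sw}, conditioning on $X_0=x_0$ preserves the single-world independences and the marginal laws of the responses at histories starting with $x_0$. We therefore treat $X_0$ as fixed. The general bounds follow by averaging, because $\omega$ is concave.

Let $\PP^\circ$, with expectation $\EE^\circ$, be the law under which the response functions are independent and each has the same marginal law as under $\PP$. Under $\PP^\circ$, the nested trajectory has law $Q$. Assumptions \ref{ass:sw}--\ref{ass:mono} and conditions (i)--(iv) of Theorem \ref{thm:cont} pass from $\PP$ to $\PP^\circ$.

Call a set of nodes \emph{compatible} if no two of its members conflict.

\begin{lemma}\label{lem:ind}
If $S$ is compatible and $x$ is fixed, the variables $\xi_v(x_{<v})$, $v\in S$, are independent. In particular, they have the same joint law under $\PP$ and $\PP^\circ$.
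\end{lemma}

\begin{proof}
The windows $(t(v)-m,t(v)]$ of members of $S$ on opposite sides are disjoint. Hence some dose sequence $a$ equals $z_v$ on the window of every $v\in S$. By Assumption \ref{ass:carry}, $\xi_v(x_{<v})=X_v(x_{<v},a)$ for all $v\in S$. Now apply Assumption \ref{ass:sw}.
\end{proof}

For a trajectory $x$, write
\[
I_v(x)=1\{\xi_v(x_{<v})=x_v\},\qquad J_v(x)=1\{\xi_v(x_{<v})\neq0\}.
\]
Then $1\{X^*=x\}=\prod_vI_v(x)$, and $I_v(x)=1-J_v(x)$ when $x_v=0$.

\subsection{Proof of Theorem \ref{thm:main}}\label{app:main}

Let $T(x)=\{v\geq1:x_v\neq0\}$. For a set of nodes $U$ disjoint from $T(x)$, put
\[
G(x,U)=\prod_{v\in T(x)}I_v(x)\prod_{v\in U}J_v(x).
\]
Expanding the factors at null nodes gives
\begin{equation}\label{eq:expand}
1\{X^*=x\}=\sum_U(-1)^{|U|}G(x,U).
\end{equation}
Let $\sigma(x)$ be the same sum restricted to those $U$ for which $T(x)\cup U$ is compatible. By Lemma \ref{lem:ind}, $\EE\sigma(x)=\EE^\circ\sigma(x)$.

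For disjoint sets $T$ and $U$, summing over the coordinates of $x$ from last to first gives
\begin{equation}\label{eq:moment}
\sum_{x:\,T(x)=T}\EE^\circ G(x,U)\leq\prod_{v\in T\cup U}\lambda_v .
\end{equation}
When $T\cup U$ is compatible, this also holds with $\EE$ in place of $\EE^\circ$. Let $\mathcal C$ be the event that a coincidence occurs. We prove two lemmas, one for each of $\mathcal C^c$ and $\mathcal C$.

\begin{lemma}\label{lem:cancel}
Outside $\mathcal C$, $\sigma(x)=1\{X^*=x\}$ for all $x$.
\end{lemma}

\begin{proof}
Fix a realization outside $\mathcal C$. If $x=X^*$, then $T(x)$ is compatible and only $U=\emptyset$ contributes, so $\sigma(x)=1$.

Let $x\neq X^*$. We may assume $I_w(x)=1$ for all $w\in T(x)$, since otherwise every term vanishes. Call $w$ \emph{active} if $J_w(x)=1$. In a non-zero term, all members of $T(x)\cup U$ are active. Let $v$ be the first node with $x_v\neq X_v^*$. Then $I_v(x)=0$, so $x_v=0$ and $X_v^*\neq0$, and $v$ is active.

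We claim that no active node conflicts with $v$. An active $w<v$ has $X_w^*\neq0$, so $t(v)-t(w)\geq m$. If there is an active node after $v$, let $w$ be the first. All nodes of $T(x)$ are active, so $x_{<w}=(X^*_{<v},0,\ldots,0)$. As there is no coincidence, $t(w)-t(v)\geq m$. The same then holds for all later nodes, which proves the claim.

Adding $v$ to $U$, or removing it, therefore pairs each non-zero term of $\sigma(x)$ with one of opposite sign. Hence $\sigma(x)=0$.
\end{proof}

\begin{lemma}\label{lem:count}
Let $\Gamma$ be the number of pairs $(x,U)$ with $T(x)\cup U$ compatible and $G(x,U)=1$. Then $\EE(\Gamma 1_E)\leq\omega(\PP(E))$ for every event $E$.
\end{lemma}

\begin{proof}
Take such a pair, write $T(x)\cup U=\{v_1<\cdots<v_r\}$, and put $v_0=0$. Let $B_i$ be the set of nodes $u$ with $v_{i-1}<u\leq v_i$ such that
\begin{itemize}
\item $u$ lies on the side of $v_i$;
\item $u$ conflicts with none of $v_1,\ldots,v_{i-1}$;
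\item $J_u(x)=1$.
\end{itemize}
Note that $v_i\in B_i$. The set $B=\bigcup_iB_i$ is compatible. Indeed, let $u'\in B_j$ and $u\in B_i$ lie on opposite sides, with $j<i$. Then $u$ is later than $v_j$, lies on the opposite side and does not conflict with it. Hence $t(u)\geq t(v_j)+m\geq t(u')+m$.

Let $\Gamma_n$ count the pairs with $|B|=n$. We bound it in two ways.

First, fix the realization. Encode a pair by listing, for each $i$, the side of $v_i$, the number $|B_i|$, and whether $v_i\in U$. This code determines the pair. To see this, suppose $v_1,\ldots,v_{i-1}$ and $x_{\leq v_{i-1}}$ have been recovered. Consider the nodes $u>v_{i-1}$ on the stated side that conflict with none of $v_1,\ldots,v_{i-1}$ and satisfy $\xi_u(x_{\leq v_{i-1}},0,\ldots,0)\neq0$. Since $x$ vanishes strictly between $v_{i-1}$ and $v_i$, the node $v_i$ is the $|B_i|$-th of these. Then $x_{v_i}$ is $0$ if $v_i\in U$, and is $\xi_{v_i}(x_{<v_i})$ otherwise. After $v_r$, the trajectory is null. For $n\geq1$ there are $\sum_r\binom{n-1}{r-1}4^r=4\cdot5^{n-1}$ codes, and $\Gamma_0=1$. Thus $\Gamma_n\leq5^n$.

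Second, each pair counted by $\Gamma_n$ gives a compatible set of size $n$, partitioned into $T(x)$, $U$ and a remainder $W$, with $G(x,U\cup W)=1$. By \eqref{eq:moment},
\[
\EE\Gamma_n\leq3^n\sum_{|B|=n}\prod_{v\in B}\lambda_v\leq\frac{(3\Lambda)^n}{n!}.
\]
Therefore $\EE(\Gamma_n1_E)\leq\min\{5^n\PP(E),(3\Lambda)^n/n!\}$. Summing over $n$ proves the lemma.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Since $\sum_x|\sigma(x)|\leq\Gamma$ and $\tau\leq\omega(\tau)$, Lemmas \ref{lem:cancel} and \ref{lem:count} give
\[
\sum_x|P^*(x)-\EE\sigma(x)|\leq\EE\{(1+\Gamma)1_{\mathcal C}\}\leq2\omega(\tau).
\]
Every set that is not compatible contains a conflicting pair. Hence, by \eqref{eq:expand} and \eqref{eq:moment},
\[
\sum_x|Q(x)-\EE^\circ\sigma(x)|\leq\sum_{S\text{ not compatible}}2^{|S|}\prod_{v\in S}\lambda_v\leq4\Delta\prod_v(1+2\lambda_v)\leq4\Delta e^{2\Lambda}.
\]
As $\EE\sigma=\EE^\circ\sigma$, adding these inequalities and dividing by two gives the bound. The last claim follows from $\min(a,b)\leq a^\gamma b^{1-\gamma}$, with $C=\sum_n5^{n\gamma}\{(3\Lambda)^n/n!\}^{1-\gamma}<\infty$.
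\end{proof}

\subsection{Proof of Theorem \ref{thm:mono}}\label{app:mono}

We now expand only the factors on $V_Y$. Given $x$, let $T=T(x)\cap V_Y$. For $U\subset V_Y\setminus T$, let $S=T\cup U$, and let $W$ be the set of nodes that conflict with a member of $S$. Suppressing the argument $x$, define
\begin{gather*}
F=\prod_{v\in T}I_v\prod_{v\in U}J_v,\\
H(x,U)=F\prod_{w\in V_D}I_w,\qquad H^0(x,U)=1\{x_W=0\}\,F\prod_{w\in V_D\setminus W}I_w .
\end{gather*}
Then $1\{X^*=x\}=\sum_U(-1)^{|U|}H(x,U)$. The set $S\cup(V_D\setminus W)$ is compatible, so $\EE H^0=\EE^\circ H^0$.

The difference $H-H^0$ is nonpositive if $x_W=0$, and nonnegative otherwise. Moreover,
\[
|H-H^0|\leq F\sum_{u\in W}\Big[1\{x_u\neq0\}\prod_{w\in V_D}I_w+1\{x_W=0\}\,J_u\prod_{w\in V_D\setminus W}I_w\Big].
\]
By Assumption \ref{ass:mono}, replacing each $X_v(x_{<v},z_Y)$ in $F$ by $X_v(x_{<v},z_D)$ can only increase the right-hand side. After this replacement, every factor refers to the constant dose $z_D$. By Assumption \ref{ass:sw}, each product then has a factorized expectation, which is the same under $\PP$ and $\PP^\circ$. Call the expectation of the resulting bound $e(x,U)$. Since the sign of $H-H^0$ is not random, $|\EE H-\EE^\circ H|\leq e(x,U)$.

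Fix $T$, $U$ and $u$, and sum over the coordinates of $x$ from last to first. In each of the two products, a node $v\in S\cup\{u\}$ contributes at most $\lambda_v$, and any other node at most $1$. Hence
\begin{align*}
2\,\TV(P^*,Q)\leq\sum_{x,U}e(x,U)
&\leq2\sum_{S\subset V_Y}2^{|S|}\prod_{v\in S}\lambda_v\sum_{u\in W}\lambda_u\\
&\leq4\Delta\prod_{v\in V_Y}(1+2\lambda_v)\leq4\Delta e^{2\Lambda_Y}.
\end{align*}
The argument is symmetric in the two sides. \qed

\subsection{Proof of Theorem \ref{thm:cont}}\label{app:cont}

Let $M_0^*=M_0$ and $M_k^*=\mu_k(M^*_{k-1})$. This is the nested mediator path for as long as no event occurs. Evaluate $y_j$ and $d_j$ at $M^*_{j-1}$. The nested indicator of the event of interest is
\[
\sum_ky_k\prod_{j<k}(1-y_j)\prod_{j\leq k}(1-d_j)=\sum_{\emptyset\neq S\subset\{1,\ldots,K\}}(-1)^{|S|-1}G_S,
\]
where $G_S=\prod_{k\in S}y_k\prod_{j\leq\max S}(1-d_j)$.

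Fix $S$ and put $\lambda_S=\prod_{k\in S}\lambda_{Y,k}$. Let $W$ be the set of intervals at distance less than $m$ from $S$, so that $|W|\leq2m|S|$. Define two paths starting from $M_0$ by
\[
M_j^\pm=M^\pm_{j-1}\pm\delta\quad(j\in W),\qquad M_j^\pm=\mu_j(M^\pm_{j-1})\quad(j\notin W).
\]
By (i), (ii) and induction, $M_j^-\leq M_j^*\leq M_j^+$. Put
\begin{align*}
F^\pm&=\prod_{k\in S}y_k(M^\pm_{k-1})\prod_{j\leq\max S,\ j\notin W}\{1-d_j(M^\pm_{j-1})\},\\
F'&=\prod_{k\in S}y_k(M^-_{k-1})\sum_{j\in W}d_j(M^-_{j-1}).
\end{align*}
By (ii), $F^--F'\leq G_S\leq F^+$.

Decompose $F^\pm$ according to the value of the path $M^\pm$. Each term refers to one fixed event-free trajectory. It involves only $Y$ nodes in $S$, and $D$ and $M$ nodes outside $W$. These form a compatible set, so $\EE F^\pm=\EE^\circ F^\pm$.

Without a competing event, $F'=0$. Otherwise, Assumption \ref{ass:mono} lets us bound each $y_k$ in $F'$ by its version under $z_D$. The same decomposition and Assumption \ref{ass:sw} then bound both $\EE F'$ and $\EE^\circ F'$ by $\lambda_S\sum_{j\in W}\lambda_{D,j}$. Thus $\EE G_S$ and $\EE^\circ G_S$ lie in a common interval, and
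\begin{equation}\label{eq:sandwich}
|\EE G_S-\EE^\circ G_S|\leq\EE^\circ(F^+-F^-)+\lambda_S\sum_{j\in W}\lambda_{D,j}.
\end{equation}

Let $\varepsilon_j=\EE^\circ(M_j^+-M_j^-)$. For $j\in W$, $\varepsilon_j=\varepsilon_{j-1}+2\delta$. For $j\notin W$, the function $\mu_j$ is independent of $(M^-_{j-1},M^+_{j-1})$ under $\PP^\circ$, so (iii) gives $\varepsilon_j\leq(1+c/K)\varepsilon_{j-1}$. Hence $\varepsilon_j\leq4e^cm\delta|S|$ for all $j$.

Under $\PP^\circ$, the functions $y_k$ and $d_j$ are independent of each other and of both paths. We may therefore replace them by their means in $\EE^\circ F^\pm$. Changing one factor at a time and using (iii),
\[
\EE^\circ(F^+-F^-)\leq4ce^cm\delta\,|S|\,(|S|+\Lambda_D)\,\lambda_S .
\]
Finally, sum \eqref{eq:sandwich} over $S$, using
\begin{gather*}
\sum_S|S|\lambda_S\leq\Lambda_Ye^{\Lambda_Y},\qquad
\sum_S|S|^2\lambda_S\leq\Lambda_Y(1+\Lambda_Y)e^{\Lambda_Y},\\
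\sum_S\lambda_S\sum_{j\in W}\lambda_{D,j}\leq\Delta e^{\Lambda_Y}.
\end{gather*}
This gives the stated bound. \qed

\subsection{Proof of Theorem \ref{thm:bounds}}\label{app:bounds}

Let $d_k$ and $y_k$ be the responses $\xi_v$ of $D_k$ and $Y_k$ at the event-free history. Then $\psi=\EE H_1$, where $H_{K+1}=0$ and
\[
H_k=(1-d_k)\{y_k+(1-y_k)H_{k+1}\}.
\]
Define $H^\pm_{K+1}=0$ and
\begin{align*}
H_k^+&=\begin{cases}y_k+(1-d_k-y_k)H^+_{k+1},&\alpha_k+\beta_k\leq1,\\ 1-d_k,&\text{otherwise},\end{cases}\\
H_k^-&=\begin{cases}y_k-d_k+(1-y_k)H^-_{k+1},&\beta_k>\alpha_k,\\ (1-d_k)H^-_{k+1},&\text{otherwise}.\end{cases}
\end{align*}
We show by backward induction that $H_k^-\leq H_k\leq H_k^+\leq1$. In the second case of each definition, the step is immediate. In the first case, it follows from $0\leq H_{k+1}\leq1$ and this table:
\[
\begin{array}{c|cccc}
(d_k,y_k)&(0,0)&(0,1)&(1,0)&(1,1)\\ \hline
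H_k^+&H^+_{k+1}&1&0&1-H^+_{k+1}\\
H_k&H_{k+1}&1&0&0\\
H_k^-&H^-_{k+1}&1&H^-_{k+1}-1&0
\end{array}
\]
Every monomial of $H_k^\pm$ contains at most one of $d_j,y_j$ for each $j$. By Lemma \ref{lem:ind}, its expectation is obtained by substituting $\alpha_j$ and $\beta_j$. In all cases this gives
\[
\EE H_k^\pm=g_k^\pm+(1-\alpha_k-g_k^\pm)\,\EE H^\pm_{k+1}.
\]
Hence $R(g^-)\leq\psi\leq R(g^+)$.

For sharpness, take any $g_k\in[g_k^-,g_k^+]$. There is a coupling of $d_k$ and $y_k$, with their given marginals, such that $\PP(d_k=0,y_k=1)=g_k$. Make these pairs, and all other counterfactuals, mutually independent with unchanged marginals. No dose sequence involves both $d_k$ and $y_k$, so Assumption \ref{ass:sw} holds and the observed law is unchanged. The nested risk is $R(g)$, which covers the whole interval by continuity.

For the last claim, let $g^-\leq g'\leq g\leq g^+$, and let $R_k,R_k'\in[0,1]$ be the corresponding risks from interval $k$ onwards. Then
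\[
R_k-R_k'=(g_k-g_k')(1-R'_{k+1})+(1-\alpha_k-g_k)(R_{k+1}-R'_{k+1}).
\]
So $0\leq R(g)-R(g')\leq\sum_k(g_k-g_k')$. Take $g=g^+$ and $g_k'=\beta_k(1-\alpha_k)$. \qed

\subsection{Proof of Proposition \ref{prop:lower}}\label{app:lower}

In both parts, doses are randomized independently and there is no censoring.

\emph{Part (a).} Let $p=1/(8K)$. Divide follow-up into $K/m$ independent, identically distributed blocks of $m$ intervals. Each node responds only to the first dose of its block, and is null after an earlier event. We specify the responses at the event-free history.

Within a block, let $D_i(z_D)$, $D_i(z_Y)$ and $Y_i(z_D)$, $i\leq m$, be independent Bernoulli variables with means $p$, $p$ and $2p$. In model $0$, obtain $Y(z_Y)$ by retaining each event of $Y(z_D)$ independently with probability $1/2$. Model $1$ differs only when $Y(z_D)$ has exactly one event in the block. If that event is at position $i$, it is retained with probability $(1+1_{E_i}-b_i)/2$, where
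\[
E_i=\{D_1(z_D)=\cdots=D_i(z_D)=0\},\qquad b_i=\PP(E_i)=(1-p)^i .
\]
This probability averages to $1/2$ over $D(z_D)$. So the pair $(Y(z_D),Y(z_Y))$ has the same law in both models, and is independent of $D(z_Y)$. Both models therefore satisfy Assumptions \ref{ass:sw}--\ref{ass:mono} and have the same observed law.

For model $\theta\in\{0,1\}$, let $r_\theta$ be the probability that the first nested event in a block is a $Y$ event, and $s_\theta$ the probability of no nested event in the block. With $q=p(1-2p)^{m-1}$,
\[
\eta:=r_1-r_0=q\sum_{i=1}^mb_i(1-b_i),\qquad s_1-s_0=-q\sum_{i=1}^mb_m(1-b_i)\geq-\eta .
\]
Since $q\geq3p/4$, $b_i\geq7/8$ and $1-b_i\geq7ip/8$, we have $\eta\geq p^2m^2/4$.

The nested risk over $j$ blocks satisfies $\psi_{\theta,j}=r_\theta+s_\theta\psi_{\theta,j-1}$, and $\psi_{0,j}\leq Kp=1/8$. Hence
\[
\psi_{1,j}-\psi_{0,j}\geq\tfrac78\eta+s_1(\psi_{1,j-1}-\psi_{0,j-1}).
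\]
Also $s_1\geq1-2mp$, so $s_1^j\geq3/4$ for $j\leq K/m$. The final risks thus differ by at least
\[
\frac Km\cdot\frac34\cdot\frac78\cdot\frac{p^2m^2}{4}=\frac{21\,m}{8192\,K}>\frac{m}{400K}.
\]

\emph{Part (b).} Take two recurrent event types, one on each side, whose responses do not depend on the history. Let $p=1/K$, $\tau=n^{-n}/16$ and $K\geq4/\tau$. Let $P_0$ make the nested responses $(d_k,y_k)$ independent over $k$, with probabilities $1-2p$, $p$, $p$ on $(0,0)$, $(1,0)$, $(0,1)$.

Write $e_{ij}$ for the point mass at $(i,j)$. For a set $T$ of $n$ intervals, let $\rho_T$ be the product measure with factors $e_{11}$ on $T$ and $e_{00}$ elsewhere. Let $\rho_T'$ be the signed product measure with factors $e_{10}+e_{01}-e_{00}$ on $T$ and $e_{00}$ elsewhere. Let $\rho$ and $\rho'$ be their averages over all $T$, and put
\[
P^*=P_0+\tau(\rho-\rho').
\]
The measure $\rho'$ is supported on configurations with no pair $(1,1)$ and with $j\leq n$ events. It gives each of these the mass $(-1)^{n-j}\binom{K-j}{n-j}/\binom Kn$, whose absolute value is at most $(n/K)^j$. The mass of the same configuration under $P_0$ is at least $K^{-j}/16$. Hence $P^*$ is a probability law.

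The measures $e_{11}$ and $e_{10}+e_{01}-e_{00}$ have the same one-coordinate marginals. So any selection of one coordinate per interval has the same law under $P^*$ as under $P_0$, namely independent Bernoulli$(p)$. Take the responses under the opposite doses to be Bernoulli$(p)$ and independent of everything else. Then Assumption \ref{ass:sw} holds.

A coincidence occurs exactly when some pair equals $(1,1)$, which has probability $\tau$. The total absolute mass of $\rho'$ is $\sum_j\binom nj2^j=3^n$, so $\TV(P^*,P_0)=\tau(1+3^n)/2$. Finally, $\TV(P_0,Q)\leq2Kp^2\leq\tau/2$. The triangle inequality gives $\TV(P^*,Q)\geq3^n\tau/2$. \qed

\end{document}
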